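\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\FF}{\mathcal F}

\title{Random-Order Online Independent Set Is Nearly as Easy\\ as Offline Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online maximum independent set problem, $n$ objects arrive one at a time, and each must be accepted or rejected on arrival so that the accepted objects stay compatible. Garg, Kar and Khan showed that when hyperrectangles arrive in random order, an efficient online algorithm comes within polylogarithmic factors of the best known offline approximation, with high probability.

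We show that this phenomenon needs no geometry. For every class of graphs, and more generally for every downward-closed feasibility constraint, any offline $\rho$-approximation algorithm yields a random-order algorithm that is $O(\rho\log^2 n)$-competitive with probability $1-O(n^{-2})$. The reduction calls the offline algorithm once and makes at most $n$ feasibility queries. Earlier algorithms for arbitrary constraints rely on exact optimization, which is NP-hard already for rectangles. A loss of $\Omega(\log n/\log\log n)$ is known to be unavoidable. For weighted and submodular objectives, our reduction is $O(\rho\log^3 n)$-competitive in expectation.
\end{abstract}

\section{Introduction}

Finding a largest set of pairwise disjoint objects is a basic problem in geometric optimization, and its approximability depends strongly on the objects. Fat objects and pseudo-disks admit approximation schemes \cite{Chan,CH}, and axis-parallel rectangles admit a constant-factor approximation \cite{Mitchell}. For arbitrary segments and polygons there is an $n^{\varepsilon}$-approximation for every fixed $\varepsilon>0$ \cite{CPW}. These distinctions vanish when the objects arrive online in adversarial order, since the competitive ratio is then $\Omega(n)$ already for intervals (see \cite{Gobel}).

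The random-order model \cite{GS} restores a meaningful theory. G\"obel et al.\ \cite{Gobel} obtained a constant ratio in expectation for graphs of bounded inductive independence number. Garg, Kar and Khan \cite{GKK} obtained ratio $O(\log^d n\cdot\log\log n)$ for $d$-dimensional hyperrectangles, with high probability, and observed that this nearly matches the offline state of the art. Their method partitions the input into few classes on which the greedy algorithm does well. It does not reach thin objects such as segments, and it makes no use of progress on the offline problem. Their observation suggests a general question.

\begin{quote}
\emph{Can every efficient offline approximation algorithm be turned into an efficient random-order algorithm with nearly the same guarantee?}
\end{quote}

Formally, an instance is a set $V$ of $n$ elements and a \emph{downward-closed} family $\FF$ of feasible subsets: every subset of a feasible set is feasible. We assume that all singletons are feasible. The main example is the family of independent sets of a graph. For $A\subseteq V$, let $\opt(A)$ be the largest size of a feasible subset of $A$, and let $\opt=\opt(V)$. An \emph{offline $\rho$-approximation} takes $A\subseteq V$ and returns a feasible subset of $A$ of size at least $\opt(A)/\rho$.

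The online algorithm knows $n$. The elements arrive in uniformly random order, and the algorithm may ask whether a set of elements that have already arrived is feasible. It accepts or rejects each element irrevocably on arrival, and the accepted set must be feasible. As in \cite{GKK}, it is \emph{strongly $c$-competitive} if it accepts at least $\opt/c$ elements with probability $1-o(1)$.

If computation is free, Rubinstein's algorithm \cite{Rub} is $O(\log n)$-competitive for every $\FF$. It accepts an element if that element increases the exact optimum over a window of recent arrivals, among solutions containing everything accepted so far. An approximation algorithm cannot detect an increase by one. One could instead accept an element when it belongs to an approximate solution. But then each acceptance may commit us to a solution that is worse by a further factor $\rho$, and these losses compound.

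\subsection{Our Contributions}

We answer the question affirmatively. Our algorithms run the offline algorithm once, on the first half of the input. We call its output the \emph{guide}. The guide consists of elements that are already lost, and it may be badly overfitted to the first half. We show that it can nevertheless steer the decisions on the second half.

First, we consider graphs. Here the rule takes one line: accept greedily among the vertices that have $O(\log^2 n)$ neighbors in the guide.

\begin{theorem}\label{thm:graph}
Given an offline $\rho$-approximation for maximum independent set on the induced subgraphs of the input graph, there is a deterministic online algorithm that accepts $\Omega(\opt/(\rho\log^2 n))$ vertices with probability at least $1-3n^{-2}$. It makes one offline call and $O(n\cdot\opt)$ adjacency tests. Only the set of the first $\lfloor n/2\rfloor$ arrivals needs to be random; the others may come in adversarial order.
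\end{theorem}

Combining this with the offline algorithms cited above gives the following. In the last item we use the standard median split, which costs a factor $O(\log n)$ for each dimension beyond two.

\begin{corollary}
In the random-order model there are polynomial-time algorithms that are strongly
\begin{enumerate}
\item $O(n^{\varepsilon})$-competitive for arbitrary segments and polygons, for each fixed $\varepsilon>0$;
\item $O(\log^2 n)$-competitive for pseudo-disks, and for fat objects in any fixed dimension;
\item $O(\log^d n)$-competitive for hyperrectangles in any fixed dimension $d\ge2$.
\end{enumerate}
\end{corollary}

The first item is outside the scope of \cite{GKK}. The second needs no bounding box, whereas their ratio for fat objects in $[0,K]^d$ is $(\log K)^{O(d)}$. The third saves only a factor $\log\log n$ and is slower than their near-linear algorithm. Any better offline algorithm immediately improves the corresponding item.

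Next, we drop the assumption that conflicts come in pairs. This covers capacity constraints, packing integer programs, intersections of matroids, and induced subgraphs with a hereditary property. The following is our main result.

\begin{theorem}\label{thm:main}
For every downward-closed constraint, given an offline $\rho$-approximation, there is a random-order algorithm that accepts $\Omega(\opt/(\rho\log^2 n))$ elements with probability at least $1-7n^{-2}$. It makes one offline call and at most $n$ feasibility queries, and otherwise runs in polynomial time.
\end{theorem}

Conversely, an online algorithm becomes an offline one by shuffling the input. Hence, whenever feasibility can be tested efficiently, \emph{the best polynomial-time ratios offline and in random order differ by a factor $O(\log^2 n)$ at most}. Some loss is necessary. Babaioff, Immorlica and Kleinberg \cite{BIK} proved an $\Omega(\log n/\log\log n)$ lower bound using the independent sets of a complete multipartite graph, for which the offline problem is trivial.

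The rule for graphs has no direct analogue for general constraints. A new element has no set of neighbors, and making room for it may require discarding most of the guide. So we do not try to preserve the guide. For a guide of size $k$, we draw about $k/\log n$ random elements from it and keep them on a stack as \emph{placeholders}. An arrival is accepted if it is feasible together with the accepted elements and the placeholders. Whenever the current state leaves room for few elements of the guide, we pop the stack.

The analysis consists of two counting arguments, each costing one logarithm.
\begin{itemize}
\item The state has a short description. So if it leaves room for many elements of the guide, it also leaves room for many elements that have yet to arrive.
\item The placeholders are random, and almost every pop shows that a placeholder lies in a proper fraction of the guide. An accepted element carries only $O(\log n)$ bits, so it can account for only $O(\log n)$ pops.
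\end{itemize}

Finally, we consider objectives other than cardinality. Guarantees with high probability are then impossible, as the classical secretary problem shows, so we bound the expectation.

\begin{theorem}\label{thm:sub}
Let $f\colon 2^V\to\mathbb R_{\ge0}$ be submodular with $f(\emptyset)=0$, and suppose it can be evaluated on sets of arrived elements. Given an offline $\rho$-approximation for maximizing $f$ over the feasible subsets of a given set, there is a random-order algorithm that is $O(\rho\log^3 n)$-competitive in expectation. It makes at most one offline call and otherwise runs in polynomial time.
\end{theorem}

The function need not be monotone, and nonnegative weights are a special case.

\subsection{Further Related Work}

Without limits on computation, Rubinstein and Singla \cite{RS} obtained ratio $O(\log n)$ for weighted and XOS objectives under arbitrary downward-closed constraints, and Zhang \cite{Zhang} proved a matching lower bound. Yoneda and Yoneda \cite{YY} discuss the relation between random-order ratios and polynomial-time approximation ratios in their work on coloring. Xu \cite{Xu} gives a black-box transfer of approximation guarantees for matching.

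Several ingredients of our proofs have precedents. Guiding online decisions by a solution computed on a sample appears in \cite{KP,Gobel}, where that solution is greedy. Controlling overfitting by a union bound over the possible states of the algorithm is Rubinstein's idea \cite{Rub}. The small dominating subset of the guide in Section~\ref{sec:graph} is a fingerprint in the sense of the container method of Kleitman and Winston \cite{KW}. Our bound on the number of pops is an entropy-compression argument in the style of Moser and Tardos \cite{MT}.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects the probabilistic tools. Sections~\ref{sec:graph}, \ref{sec:general} and \ref{sec:sub} prove Theorems~\ref{thm:graph}, \ref{thm:main} and \ref{thm:sub}, respectively. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{app} shows that the threshold in our rule for graphs cannot be lowered.

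\section{Preliminaries}\label{sec:prelim}

We assume $n\ge16$ and write $L=\ln n$. For smaller $n$, accepting the first element gives a constant ratio for the cardinality objective. Throughout, $A$ denotes the set of the first $\lfloor n/2\rfloor$ arrivals, so $|A|\ge n/3$. We use the following standard tail bounds \cite{Hoeffding}; for the hypergeometric case see also \cite[Lemma~1]{GKK}.

\begin{lemma}\label{lem:tail}
\emph{(a)} If $X$ is binomial or hypergeometric with mean at least $\mu$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$.
\emph{(b)} The average of $q$ independent $0/1$ variables exceeds its mean by $1/4$ or more with probability at most $e^{-q/8}$. The same holds for falling below the mean.
\end{lemma}

\begin{lemma}\label{lem:sample}
If $\opt\ge48L$, then $\opt(A)\ge\opt/6$ with probability at least $1-n^{-2}$.
\end{lemma}
\begin{proof}
The number of elements of a fixed optimal solution that lie in $A$ is hypergeometric with mean at least $\opt/3$. By Lemma~\ref{lem:tail}(a), the failure probability is at most $e^{-\opt/24}\le n^{-2}$.
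\end{proof}

The next lemma says that a random set hits every large set that has a short description. It holds for all descriptions at once, so we may apply it to descriptions that depend on the arrival order.

\begin{lemma}\label{lem:short}
Fix a map that assigns a set $E(U)\subseteq V$ to each $U\subseteq V$. Let $Z$ be a uniformly random subset of $V$ of a given size, at least $n/5$. With probability at least $1-2n^{-2}$, every $U\subseteq V$ satisfies
\[
|E(U)|\ge40(|U|+3)L\quad\Longrightarrow\quad |E(U)\cap Z|>|E(U)|/10 .
\]
\end{lemma}
\begin{proof}
Fix $U$ satisfying the hypothesis. The mean of $|E(U)\cap Z|$ is at least $|E(U)|/5$. By Lemma~\ref{lem:tail}(a), the conclusion fails with probability at most $e^{-|E(U)|/40}\le n^{-|U|-3}$. There are at most $n^u$ sets of size $u$, so the total failure probability is at most $(n+1)n^{-3}\le2n^{-2}$.
\end{proof}

\section{Online Algorithm for Graphs}\label{sec:graph}

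In this section we prove Theorem~\ref{thm:graph}. Let $D=100L^2$.

\paragraph{Algorithm.}
\begin{itemize}
\item \textbf{Observation phase.} Reject the vertices of $A$. Run the offline algorithm on $A$, and let $I$ be the independent set it returns.
\item \textbf{Action phase.} Start with $W=\emptyset$. Accept an arriving vertex and add it to $W$ if it has no neighbor in $W$ and at most $D$ neighbors in $I$. If nothing has been accepted by the end, accept the last vertex.
\end{itemize}
The output is independent and has size $\max(1,|W|)$. Each arrival is compared with at most $2\opt$ vertices.

\paragraph{Analysis.}
Let $k=|I|$. For $U\subseteq V$, let $E(U)$ be the set of vertices outside $U$ that have no neighbor in $U$. Assume that the conclusion of Lemma~\ref{lem:short} holds for this map and $Z=V\setminus A$. This event depends only on the set $A$. The rest of the argument is deterministic.

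Let $Y$ be the set of vertices of $Z$ with more than $D$ neighbors in $I$. By averaging, for every nonempty $Y'\subseteq Y$ some vertex of $I$ is adjacent to more than a $D/k$ fraction of $Y'$. Repeatedly choose such a vertex for the part of $Y$ not yet dominated. After $\lceil kL/D\rceil$ rounds, fewer than $ne^{-L}=1$ vertices of $Y$ remain undominated. So there is a set $T\subseteq I$ such that every vertex of $Y$ has a neighbor in $T$ and
\[
|T|\le \frac{k}{100L}+1 .
\]

Put $U=T\cup W$, using the final value of $W$. Each vertex of $Z$ lies in $W$, has a neighbor in $W$, or lies in $Y$. Hence $E(U)\cap Z=\emptyset$, and Lemma~\ref{lem:short} gives $|E(U)|<40(|U|+3)L$.

On the other hand, $E(U)$ contains every vertex of $I\setminus T$ that has no neighbor in $W$, and each vertex of $W$ has at most $D$ neighbors in $I$. Therefore
\[
k-|T|-D|W|<40(|T|+|W|+3)L .
\]
Rearranging and using the bound on $|T|$,
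\[
k<41L|T|+140L^2|W|+120L\le0.41k+301L^2\max(1,|W|).
\]
So the output has size at least $k/(511L^2)$.

If $\opt<48L$, one vertex suffices for the theorem. Otherwise Lemma~\ref{lem:sample} gives $k\ge\opt/(6\rho)$, except with probability $n^{-2}$. This proves Theorem~\ref{thm:graph}.\qed

\section{Generalization to Downward-Closed Constraints}\label{sec:general}

In this section we prove Theorem~\ref{thm:main}. For $U\subseteq V$, define
\[
\ext(U)=\{e\in V: U\cup\{e\}\in\FF\}.
\]
The observation phase rejects $A$ and produces a feasible guide $I\subseteq A$ of size $k$. We first describe the action phase for $k\ge10^4L^2$. Set
\[
\tau=\Big\lfloor\frac{k}{500L}\Big\rfloor,\qquad w^*=\Big\lceil\frac{\tau}{20L}\Big\rceil .
\]
Then $\tau\ge19L$ and $\tau\ge k/(600L)$, so $k/(12000L^2)\le w^*\le\tau$.

To \emph{test} a set $U$, draw $\lceil24L\rceil$ independent uniform elements of $I$. The set \emph{passes} if at least half of the draws lie in $\ext(U)$, and \emph{fails} otherwise.

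\paragraph{Algorithm.}
Draw placeholders $x_1,\dots,x_\tau$ independently and uniformly from $I$, with repetitions allowed. Start with $W=\emptyset$ and stack height $j=\tau$. At any time, the \emph{state} is the set
\[
U=W\cup\{x_1,\dots,x_j\}.
\]
Alternate between the following two steps, starting with the first.
\begin{itemize}
\item \textbf{Repair.} Test $U$. If it passes, go to the waiting step. If it fails and $j>0$, pop $x_j$ by decreasing $j$ by one, and repeat this step. If it fails and $j=0$, halt; we then say that the stack is \emph{exhausted}.
\item \textbf{Wait.} Reject arrivals until an element $e\in\ext(U)$ arrives. Accept $e$ and add it to $W$. If $|W|=w^*$, halt. Otherwise go to the repair step.
\end{itemize}

The state starts as a subset of $I$. It remains feasible under pops and acceptances, so $W$ is always feasible. Also $|U|\le2\tau$ at all times. There are at most $2\tau$ tests, which use at most $50\tau L\le k/10$ queries in total. With one query per arrival in the action phase, there are at most $n$ queries.

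For use in Section~\ref{sec:sub}, we allow the constraint to be selected from a list after the observation phase. The lemma does not require singletons to be feasible.

\begin{lemma}\label{lem:action}
Fix $N$ downward-closed families on $V$, independently of the arrival order. Suppose that after observing $A$ we select one of them as $\FF$, together with a guide $I\subseteq A$ in $\FF$ of size $k$. The probability that $k\ge10^4L^2$ and the action phase accepts fewer than $k/(12000L^2)$ elements is at most $(2N+4)n^{-2}$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of the last $\lfloor n/4\rfloor\ge n/5$ arrivals. Let $\mathcal E$ be the event that the conclusion of Lemma~\ref{lem:short} holds for $Z$ and the map $\ext$ of each of the $N$ families. Then $\Pr[\mathcal E]\ge1-2Nn^{-2}$.

The remaining probabilities are conditional on an arbitrary outcome of the observation phase with $k\ge10^4L^2$. Call a test \emph{wrong} if it passes a set with $|I\cap\ext(U)|<k/4$, or fails a set with $|I\cap\ext(U)|>3k/4$. Each test uses new draws, so by Lemma~\ref{lem:tail}(b) it is wrong with probability at most $n^{-3}$. Hence some test is wrong with probability at most $n^{-2}$.

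The algorithm can fall short of $w^*$ elements in two ways: it can exhaust the stack, or it can run out of arrivals. We bound these in turn.

\begin{claim}\label{cl:stack}
The probability that no test is wrong and the stack is exhausted is at most $2n^{-2}$.
\end{claim}
\begin{proof}[Proof of claim]
Consider a run with no wrong test in which the stack is exhausted. Let $e_1,\dots,e_w$ be the accepted elements, so $w<w^*$. Let $j_h$ be the stack height when $e_h$ was accepted. Call $((e_1,j_1),\dots,(e_w,j_w))$ the \emph{record} of the run. For $1\le i\le\tau$, put
\[
W_i=\{e_h: j_h\ge i\},\qquad E_i=I\cap\ext\big(W_i\cup\{x_1,\dots,x_{i-1}\}\big).
\]
Thus $W_i$ is the accepted set at the moment when $x_i$ is popped. Just before that moment the state is $W_i\cup\{x_1,\dots,x_i\}$, which is feasible. So $x_i\in E_i$.

Immediately after the pop, the algorithm tests $W_i\cup\{x_1,\dots,x_{i-1}\}$. If this set passes, the algorithm waits at height $i-1$. It must then accept an element at that height, because it later exhausts the stack. So if $i-1\notin\{j_1,\dots,j_w\}$, the set fails, and $|E_i|\le3k/4$ because the test is not wrong. We have shown that
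\begin{equation}\label{eq:record}
x_i\in E_i\ \text{ and }\ |E_i|\le 3k/4
\qquad\text{for all $1\le i\le\tau$ with $i-1\notin\{j_1,\dots,j_w\}$}.
\end{equation}
There are at least $\tau-w$ such indices $i$.

Now fix any candidate record of length $w$, and view \eqref{eq:record} as an event about $x_1,\dots,x_\tau$ alone. For a fixed record, $E_i$ is determined by $x_1,\dots,x_{i-1}$, while $x_i$ is uniform in $I$ and independent of them. Exposing the placeholders in increasing order of index shows that \eqref{eq:record} has probability at most $(3/4)^{\tau-w}$.

There are at most $(n(\tau+1))^w\le n^{2w}$ records of length $w$. Since $w^*-1<\tau/(20L)$ and $\tau\ge19L$, the union bound gives
\[
\sum_{w<w^*}n^{2w}(3/4)^{\tau-w}\le 2n^{3(w^*-1)}(3/4)^\tau\le2e^{0.15\tau-0.28\tau}\le2n^{-2}.\qedhere
\]
\end{proof}

Call the arrivals after $A$ and before $Z$ the \emph{middle period}. It has at least $n/4$ steps. A step of this period is \emph{starved} if, just before it, the algorithm is waiting in a state $U$ for which fewer than $k/40$ elements of $\ext(U)$ have yet to arrive.

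\begin{claim}\label{cl:time}
The probability that no step is starved and the algorithm has not halted by the end of the middle period is at most $n^{-2}$.
\end{claim}
\begin{proof}[Proof of claim]
Condition also on all random choices of the algorithm. The remaining elements still arrive in uniformly random order. Whether the algorithm has halted before step $t$, and whether step $t$ is starved, are determined by the arrivals before $t$.

For each step $t$ of the middle period, let $Y_t=1$ if the algorithm has already halted, if the step is starved, or if the arriving element is accepted. Otherwise let $Y_t=0$. Given any history, $Y_t=1$ with probability at least $k/(40n)$. Hence $\sum_tY_t$ stochastically dominates a binomial variable of mean at least $k/160$. By Lemma~\ref{lem:tail}(a),
\[
\Pr\Big[\sum_tY_t\le k/320\Big]\le e^{-k/1280}\le n^{-2}.
\]
On the event in the claim, $\sum_tY_t$ counts the accepted elements, so it is less than $w^*\le\tau\le k/500$.
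\end{proof}

Finally, suppose that $\mathcal E$ holds and no test is wrong. Every state $U$ in which the algorithm waits has passed a test, so
\[
|\ext(U)|\ge k/4\ge120\tau L\ge40(|U|+3)L .
\]
By $\mathcal E$, more than $k/40$ elements of $\ext(U)$ lie in $Z$. None of them arrives before the middle period ends, so no step is starved. Outside the events of Claims~\ref{cl:stack} and \ref{cl:time}, the algorithm therefore halts without exhausting the stack. That is, it accepts $w^*$ elements. The excluded events have total probability at most $(2N+1+2+1)n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the output of the offline algorithm on $A$, and let $k=|I|$. If $k<10^4L^2$, accept the next arrival and stop. Otherwise run the action phase. By Lemma~\ref{lem:action} with $N=1$, with probability at least $1-6n^{-2}$ we accept at least one element and at least $k/(12000L^2)$ elements.

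If $\opt<48L$, one element suffices. Otherwise Lemma~\ref{lem:sample} gives $k\ge\opt/(6\rho)$, except with probability $n^{-2}$.
\end{proof}

\section{Extension to Weights and Submodular Objectives}\label{sec:sub}

In this section we prove Theorem~\ref{thm:sub}. Now $\opt(A)$ denotes the largest value of $f$ on a feasible subset of $A$. Let $M=\max_{e\in V}f(\{e\})$ and $M_A=\max_{e\in A}f(\{e\})$.

We move the objective into the constraint. For $\lambda>0$, define
\[
\FF_\lambda=\{S\in\FF: f(S)-f(S\setminus\{e\})\ge\lambda\text{ for all }e\in S\}.
\]
By submodularity, $\FF_\lambda$ is downward-closed. Removing elements one at a time then shows that $f(S)\ge\lambda|S|$ for every $S\in\FF_\lambda$. Membership in $\FF_\lambda$ can be tested with one feasibility query and $|S|+1$ evaluations of $f$.

\paragraph{Algorithm.}
With probability $1/2$, run the classical secretary algorithm \cite{Dynkin} on the singleton values. Its expected value is at least $M/e$, where $e$ is here Euler's number. Otherwise proceed as follows.
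\begin{itemize}
\item \textbf{Observation phase.} Reject $A$, and stop if $M_A=0$. Let $S_0$ be the better of the offline solution on $A$ and the best singleton in $A$. Start from $S=S_0$ and go through the powers of two $\lambda\in[M_A/(4n),M_A]$ in increasing order. For each $\lambda$, repeatedly delete from $S$ an element whose deletion decreases $f(S)$ by less than $\lambda$. When no such element remains, let $I_\lambda$ be the current set. Then $I_\lambda\in\FF_\lambda$.
\item \textbf{Action phase.} Choose $\lambda$ maximizing $\lambda|I_\lambda|$. If $|I_\lambda|\ge10^4L^2$, run the action phase of Section~\ref{sec:general} with constraint $\FF_\lambda$ and guide $I_\lambda$. Otherwise accept nothing.
\end{itemize}

\paragraph{Analysis.}
Since $\opt\le nM$, the secretary branch handles bounded $n$, and we may assume that $n$ is large. Let $W$ be the output of the second branch.

There are at most $3L$ thresholds. The first is less than $M_A/(2n)$, so the deletions made for it lose at most $M_A/2\le f(S_0)/2$. The deletions made for threshold $2\lambda$ lose at most $2\lambda|I_\lambda|$. For the last threshold $\lambda$ we have $f(I_\lambda)\le M_A|I_\lambda|\le2\lambda|I_\lambda|$. Hence $\sum_\lambda2\lambda|I_\lambda|\ge f(S_0)/2$, and the chosen threshold satisfies
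\[
\lambda|I_\lambda|\ge\frac{f(S_0)}{12L}\ge\frac{\opt(A)}{12\rho L}.
\]

The number $M_A$ takes at most $n$ values. So the chosen family comes from a list of $N\le3nL$ families that is independent of the arrival order. Let $\mathcal G$ be the complement of the bad event in Lemma~\ref{lem:action}. For large $n$ we have $\Pr[\mathcal G]\ge5/6$.

If $|I_\lambda|<10^4L^2$, then $\lambda|I_\lambda|\le10^4L^2M$. Otherwise, on $\mathcal G$ we have $f(W)\ge\lambda|W|\ge\lambda|I_\lambda|/(12000L^2)$. In both cases, and trivially when $M_A=0$,
\begin{equation}\label{eq:sub}
f(W)+M\ge\frac{\opt(A)}{144000\,\rho L^3}\qquad\text{on }\mathcal G .
\end{equation}

Let $O=\{o_1,\dots,o_r\}$ be an optimal solution. By submodularity,
\[
f(O\cap A)\ge\sum_{i:\,o_i\in A}\big(f(\{o_1,\dots,o_i\})-f(\{o_1,\dots,o_{i-1}\})\big).
\]
Taking expectations gives $\mathbb E[\opt(A)]\ge\opt/3$. Since $\opt(A)\le\opt$, it follows that $\mathbb E[\opt(A)\mathbf 1_{\mathcal G}]\ge\opt/6$. As $f$ is nonnegative, \eqref{eq:sub} yields $\mathbb E[f(W)]+M=\Omega(\opt/(\rho L^3))$. The expected value of the algorithm is at least a constant times the left side, which proves Theorem~\ref{thm:sub}.\qed

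\section{Conclusion}\label{sec:conclusion}

For cardinality maximization under any downward-closed constraint, random arrival order costs at most a factor $O(\log^2 n)$ over offline approximation, in polynomial time and with high probability. We have not optimized the constants.

We do not determine the exact cost, which lies between $\Omega(\log n/\log\log n)$ and $O(\log^2 n)$. The following proposition shows that our rule for graphs cannot use a threshold $o(\log^2 n)$. It is not a lower bound for other efficient algorithms.

\begin{proposition}\label{prop:tight}
For infinitely many $n$ there is an $n$-vertex graph with the following property. With probability $1-o(1)$, the set $A$ contains an independent set $I$ with $\opt/2\le|I|=\Theta(\log^2 n)$ such that every vertex outside $A$ has at least $|I|/100$ neighbors in $I$.
\end{proposition}

We also leave open whether Theorem~\ref{thm:main}, like Theorem~\ref{thm:graph}, holds when the second half of the input arrives in adversarial order.

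\appendix
\section{Proof of Proposition~\ref{prop:tight}}\label{app}

We use the fact that the random graph $G(m,1/2)$ has independence number $(2+o(1))\log_2m$ with probability $1-o(1)$ \cite{BE}.

Let $r\to\infty$, $m=2^{10r}$ and $n=rm$. Draw $H$ from $G(m,1/2)$. Replace each vertex of $H$ by a \emph{part} of $r$ pairwise nonadjacent vertices, and each edge by a complete bipartite graph between the corresponding parts. With probability $1-o(1)$, the resulting graph has $\opt\le21r^2$.

Call a part \emph{full} if it is contained in $A$. Each part is full with probability $(1-o(1))2^{-r}$, and these events are pairwise negatively correlated. By Chebyshev's inequality, at least $2^{8r}$ parts are full with probability $1-o(1)$.

Expose only the edges of $H$ between full parts. With probability $1-o(1)$, some $s=15r$ full parts are pairwise nonadjacent. Let $I$ be their union. Then $|I|=15r^2=\Theta(\log^2 n)$ and $|I|\ge\opt/2$.

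Now expose the remaining edges. For a part that is not full, the number of adjacent parts among the $s$ chosen ones is binomial with parameters $s$ and $1/2$. It is less than $s/100$ with probability at most $2^{-(1-h(1/100))s}\le2^{-13r}$, where $h$ is the binary entropy function. There are $2^{10r}$ parts, so with probability $1-o(1)$ this happens for none of them.

Every vertex outside $A$ lies in a part that is not full, and so has at least $rs/100=|I|/100$ neighbors in $I$. Averaging over $H$ gives a fixed graph for which all of this holds with probability $1-o(1)$ over $A$.\qed

\end{document}
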